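\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mgn}{\Mbar_{g,n}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{On the rank of the kappa ring in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eftekhary and Setayesh found the asymptotic rank of the kappa ring of $\Mgn$ when the genus and the codimension are both fixed. We prove an asymptotic formula which holds in all codimensions at once and allows $g$ to grow like a power of $n$. Its relative error is at most $g^C/\sqrt n$ for an absolute constant $C$. We also show that the total rank of the kappa ring is asymptotic to $g+1$ times the number of partitions of $n$. In genus two we determine the rank exactly in every degree.
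\end{abstract}
\maketitle

\section{Introduction}
Let $\pi:\Mbar_{g,n+1}\to\Mgn$ forget the last marking, and set $\kappa_i=\pi_*(\psi_{n+1}^{i+1})$. We work over $\mathbb C$ and take $n>0$. The kappa ring $\kappa^*(\Mgn)$ is the subalgebra of the rational Chow ring generated by the $\kappa_i$. Dividing by the classes which integrate to zero over every stratum gives the combinatorial kappa ring $\kappa_c^*(\Mgn)$ of \cite{ES1}. To a degree $d$ we attach the numbers
\[
e=3g-3+n-d,\qquad r=2g-2+n-d=e+1-g,
\]
and we call $e$ the codimension. Write $\PP(d)$ for the set of partitions of $d$, $\PP(d,k)$ for those with at most $k$ parts, and $\PP_i(d,k)$ for those with at most $k$ parts greater than $i$. With $(q)_k=(1-q)\cdots(1-q^k)$, conjugation of partitions gives
\begin{equation}\label{eq:hook}
\sum_d|\PP_g(d,r)|\,q^d=\sum_d|\PP_r(d,g)|\,q^d=\sum_{b=0}^g\frac{q^{b(r+1)}}{(q)_r(q)_b}.
\end{equation}

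Pandharipande \cite{P} proved that the kappa ring of the space of curves of compact type has rank $|\PP(d,r)|$ in degree $d$. This settles genus zero. Eftekhary and Setayesh \cite{ES1} bounded the rank of $\kappa_c^d(\Mgn)$ below by $|\PP(d,e+1)|$ and computed it for $e=1$. For fixed $g$ and $e$ they showed that it is asymptotic to
\begin{equation}\label{eq:ES}
\frac1{(e+1)!}\binom{n+e}{e}\binom{g+e}{e}.
\end{equation}
In \cite{ES2} they extended \eqref{eq:ES} to $\kappa^d(\Mgn)$, compared the two rings for $g\le2$, and found the rank $|\PP_1(d,r)|$ in genus one. To our knowledge these are the strongest earlier results on the problem.

Our first theorem extends the formulas of genus zero and one to a lower bound in every genus, and shows that this bound is almost attained in large codimension.

\begin{theorem}\label{thm:hook}
If $r\ge0$ then $\rank\kappa^d_c(\Mgn)\ge|\PP_g(d,r)|$. There is an absolute constant $C$ such that, whenever $r>Cg^2$,
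\[
\rank\kappa^d(\Mgn)\le\Big(1+\frac{Cg^2}{r}\Big)|\PP_g(d,r)|.
\]
\end{theorem}

In genus two the excess over the lower bound can be computed.

\begin{theorem}\label{thm:two}
For $r=n+2-d\ge0$, the rank of $\kappa^d(\Mbar_{2,n})$ is the coefficient of $q^d$ in
\[
\frac1{(q)_r}\left(1+\frac{q^{r+1}}{1-q}+\frac{q^{2r+2}}{(q)_2}
+\frac{q^{3r+3}+q^{3r+5}}{1-q}+\frac{q^{3r+6}}{(1-q)(1-q^{r+1})}\right).
\]
The rank of $\kappa_c^d(\Mbar_{2,n})$ is the same, except that it is $2$ instead of $3$ for $(n,d)=(1,3)$.
\end{theorem}

The only remaining degree is the top one, where the rank is $1$. The formula reproduces the genus two rows of \cite[Table 2]{ES1}, and in codimension two it gives $\binom n2$ for all $n\ge6$. The agreement of the two rings in genus two is stated in \cite{ES2}, where the case $(n,d)=(1,3)$ should be excepted. We do not use that statement.

Our main theorem removes the hypothesis that $e$ is fixed from \eqref{eq:ES}, and lets $g$ grow as well. Set
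\[
N(d;g,n)=\begin{cases}
\binom{g+e}{g}\binom{e+1}{g}^{-1}|\PP_g(d,r)|&\text{if } r\ge0,\\[3pt]
\binom{g+e}{g}\,|\PP(d,e+1)|&\text{if } r<0.
\end{cases}
\]
For $g\le1$ this is the exact rank. For fixed $g$ and $e$ it is asymptotic to \eqref{eq:ES}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for $g\ge2$, $n\ge g^C$ and every $0\le d\le 3g-3+n$,
\[
\left|\frac{\rank\kappa^d(\Mgn)}{N(d;g,n)}-1\right|
\le g^C\min\Big\{\frac{e+1}{n},\frac1{e+1}\Big\}\le\frac{g^C}{\sqrt n}.
\]
The same estimate holds for $\kappa_c^d(\Mgn)$.
\end{theorem}

With all degrees under control, we can measure the whole ring.

\begin{theorem}\label{thm:total}
For all $g$ and $n$,
\[
\dim\kappa_c^*(\Mgn)\ge\sum_{i=0}^g|\PP(2g-2+n-i)|.
\]
If $n\to\infty$ and $g\le n^{1/5}$, then $\dim\kappa^*(\Mgn)$ and $\dim\kappa^*_c(\Mgn)$ are both asymptotic to $(g+1)|\PP(n)|$.
\end{theorem}

For $g\ge 2$ the error $g^2/r$ in Theorem~\ref{thm:hook} has the best possible order. Indeed, for fixed $g$ and $r\geq0$, Theorem~\ref{thm:main} shows that the ratio of the rank to $|\PP_g(d,r)|$ tends to $\prod_{i<g}\frac{e+1+i}{e+1-i}$. Theorem~\ref{thm:main} needs some restriction on $g$: by the codimension one formula of \cite{ES1}, the rank of $\kappa_c^{3g-4+n}(\Mgn)$ is asymptotic to $N$ only if $g=o(n)$. We do not determine the best range of $g$, and we do not obtain an exact formula for $g\ge3$.

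In Section 2 we encode linear forms on the kappa ring as differential polynomials. Section 3 shows that finitely many of these in each genus generate all the others. Section 4 turns the computation of ranks into a problem about symmetric functions and gives the lower bound of Theorem~\ref{thm:hook}. Genus two is treated in Section 5, and the remaining estimates are proved in Section 6. The letter $C$ and all implied constants are absolute, and may change from line to line.

\section{Combinatorial cycles and differential polynomials}
Take variables $t_a$ of degree $a\ge1$. Put $\Theta=\exp(\sum t_a\kappa_a)$, and define $\mathsf h_a$ by $\sum\mathsf h_a\psi^a=\exp(\sum t_a\psi^a)$. Recall from \cite{AC} that $\kappa_a=\pi^*\kappa_a+\psi_{n+1}^a$, and that a gluing map pulls $\kappa_a$ back to the sum of the classes $\kappa_a$ of the factors. Hence $\Theta$ is multiplicative under gluing, and
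\begin{equation}\label{eq:push}
\pi_*\Theta=\Big((2g-2+n)t_1+\sum_{a\ge1}\mathsf h_{a+1}\frac{\partial}{\partial t_a}\Big)\Theta.
\end{equation}

Equip $\Acal=\Q[v^{\pm1},t_1,t_2,\dots]$ with the derivation $\partial v=v^2t_1$, $\partial t_a=v\mathsf h_{a+1}$. Put $\varphi_1=\partial v/v$ and $\varphi_{k+1}=\partial\varphi_k$. Then
\begin{equation}\label{eq:phi}
\varphi_1=vt_1,\quad \varphi_2=v^2(t_2+\tfrac32t_1^2),\quad
\varphi_3=v^3(t_3+6t_1t_2+\tfrac{14}3t_1^3).
\end{equation}
In general $v^{-k}\varphi_k$ is homogeneous of degree $k$ with linear term $t_k$. Thus $\Acal=\Q[v^{\pm1},\varphi_1,\varphi_2,\dots]$. These coordinates are a form of the jet variables of the KdV hierarchy \cite{IZ,DZ}. Give $\varphi_k$ degree $k$ and set
\[
\Acal(r,d)=v^r\,\Q[\varphi_1,\varphi_2,\dots]_d=v^{r+d}\,\Q[t_1,t_2,\dots]_d.
\]
For a subspace $V\subset\Acal$ write $V(r,d)=V\cap\Acal(r,d)$.

\begin{defn}
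For a linear form $\ell$ on $\kappa^d(\Mgn)$, extended by zero to the other degrees, let
\[
[\ell]=v^{2g-2+n}\ell(\Theta)\in\Acal(r,d).
\]
Let $V_{g,n}$ be the span of these elements for all $d$, and let $F_{g,n}=[\int_{\Mgn}]$.
\end{defn}

The element $[\ell]$ determines $\ell$, so $\rank\kappa^d(\Mgn)=\dim V_{g,n}(r,d)$. Equation \eqref{eq:push} says that $[\ell\circ\pi_*]=\partial[\ell]$, and this also holds for $n=0$. In particular
\[
F_{g,n+1}=\partial F_{g,n},\qquad F_{0,3}=v,\qquad F_{1,1}=\varphi_1/24.
\]
Each $F_{g,n}$ is non-zero, since $\kappa_1$ is ample. Let $W_g$ be the span of the products $\prod F_{g_i,m_i}$ with all $m_i\ge1$ and $\sum g_i\le g$.

\begin{lem}\label{lem:W}
The rank of $\kappa_c^d(\Mgn)$ is $\dim W_g(r,d)$.
\end{lem}
\begin{proof}
Integration over a stratum whose vertices have genera $g_i$ and $m_i$ special points gives a non-zero multiple of $\prod F_{g_i,m_i}$. Conversely, let such a product of $k$ factors lie in $\Acal(r,d)$. Then $\sum(2g_i-2+m_i)=2g-2+n$. So $\sum m_i=n+2e'$, where $e'=k-1+g-\sum g_i\ge k-1$. By \cite[Lemma 2.5]{ES1} there is a connected stable graph with these vertices and $e'$ edges. It has genus $g$ and $n$ legs.
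\end{proof}

\section{Preliminaries on linear forms over the kappa ring}
Upper bounds require control of all linear forms on the kappa ring in Chow. Those which factor through restriction to the boundary lie in
\[
V^{\rm bd}_{g,n}=V_{g-1,n+2}+\sum V_{g_1,n_1+1}V_{g_2,n_2+1},
\]
where the sum runs over the separating boundary divisors. The next proof decomposes the diagonal in the manner of Bloch and Srinivas \cite{BS}. The vanishing it uses is the one behind Kimura's finite dimensionality of curves \cite{Ki}.

\begin{prop}\label{prop:diag}
If $g\ge1$ and $n\ge2g+2$, then $V_{g,n}\subset\partial V_{g,n-1}+V^{\rm bd}_{g,n}$.
\end{prop}
\begin{proof}
Put $m=n-1$. Let $\mathcal C$ be the universal curve over $\Mod_{g,1}$, with section $o$ and Jacobian $\mathcal J$. Powers of $\mathcal C$ and $\mathcal J$ are taken over $\Mod_{g,1}$. On $\mathcal C^2$, with diagonal $\Delta$, the class
\[
\Delta'=\Delta-\mathrm{pr}_1^*[o]-\mathrm{pr}_2^*[o]-\psi_1
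\]
is, up to sign, the Abel--Jacobi pull-back of the Poincar\'e class $\mathcal P\in A^1(\mathcal J^2)$.

On the rational Chow groups of an abelian scheme of relative dimension $2g$ over a smooth quasi-projective base, the eigenvalues of $[2]^*$ are among $1,2,\dots,2^{4g}$ \cite{DM}. This applies to $\mathcal J^2$ after adding a level structure. Since $[2]^*\mathcal P^m=4^m\mathcal P^m$ and $m>2g$, we get $\mathcal P^m=0$. Pull this back to $\mathcal C^{2m}$ by
\[
(x,y)\mapsto\Big(\sum a_i(x_i-o),\sum b_j(y_j-o)\Big),\qquad a_i,b_j\in\mathbb Z.
\]
As $\mathcal P$ is biadditive, $(\sum a_ib_j\Delta'_{x_iy_j})^m=0$. The coefficient of $\prod a_i\prod b_j$ gives
\begin{equation}\label{eq:perm}
\sum_{\sigma\in S_m}\prod_i\Delta'_{x_iy_{\sigma(i)}}=0.
\end{equation}

Now pull back to $\mathcal Y=\Mod_{g,n}\times_{\Mbar_{g,1}}\Mgn$. There $x_i\ne o$, so $\Delta_{x_iy_j}-\Delta'_{x_iy_j}$ comes from the second factor. The product $\prod_i\Delta_{x_iy_{\sigma(i)}}$ is the class of the graph $\Gamma_\sigma$ of a permutation of the markings. By \eqref{eq:perm}, $\sum_\sigma\Gamma_\sigma$ is therefore a sum of classes, each pulled back along a map which forgets some $x_i$.

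Push forward along the finite map $\mathcal Y\to\Mod_{g,n}\times\Mgn$. Flat base change and excision give an identity
\[
\sum_\sigma\Gamma_\sigma=\sum_i(\pi_i\times1)^*Z_i+\sum_\imath(\imath\times1)_*Z'_\imath
\]
on $\Mgn\times\Mgn$. Here the $\pi_i$ forget one marking, and the $\imath$ are the gluing maps of the boundary divisors. Apply these correspondences to the symmetric class $\Theta$. We find that $m!\,\Theta$ is a sum of linear images of $\pi_*\Theta$ and of the classes $\imath^*\Theta$. Applying a linear form proves the claim.
\end{proof}

We will use the following result of Faber and Pandharipande \cite[Proposition 2]{FP}.
\begin{itemize}
\item[(FP)] A monomial in $\psi$ and $\kappa$ classes of degree at least $\max\{g,1\}$ on $\Mgn$ is a sum of push-forwards of tautological classes from the boundary divisors.
\end{itemize}
We also use that the tautological group of top degree has rank one \cite{GV}. Let $F_\psi\in\Acal(0,3)$ correspond to the form $\alpha\mapsto\int_{\Mbar_{2,1}}\psi_1\alpha$.

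\begin{lem}\label{lem:small}
If $g=0$, or if $g=1$ and $n\le3$, then $V_{g,n}\subset\Q F_{g,n}+V^{\rm bd}_{g,n}$. If $n\le5$, then $V_{2,n}\subset\Q F_{2,n}+\Q\,\partial^{n-1}F_\psi+V^{\rm bd}_{2,n}$.
\end{lem}
\begin{proof}
In these cases the Chow ring is tautological and isomorphic to the cohomology ring \cite{K,B,Pe,CL}. So every linear form is the pairing with a tautological class $\beta$. If $\beta$ vanishes on $\Mod_{g,n}$, the form lies in $V^{\rm bd}_{g,n}$.

By (FP), $A^*(\Mod_{g,n})$ is spanned by $1$ for $g\le1$. For $g=2$ it is spanned by $1$ and the $\psi_i$, because $\kappa_1=0$ on $\Mod_2$ \cite{M}. On $\Mod_{2,n}$ each $\psi_i$ is pulled back from $\Mod_{2,1}$, and the pull-back of $\psi_1$ from $\Mbar_{2,1}$ gives $\partial^{n-1}F_\psi$.
\end{proof}

\begin{defn}
The \emph{generator} of genus $0$ is $v$, and that of genus $1$ is $\varphi_1$. The generators of genus $h\ge2$ are $F_{h,1}$, in codimension $0$, together with a basis of $V_{h,m}$ in each codimension $j\ge1$, for $1\le m\le2h+1$. Let $V_g$ be the span of the products of derivatives of generators whose genera add up to at most $g$.
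\end{defn}

A generator of genus $h\geq 2$ and codimension $j$ lies in $\Acal(1-h+j,\delta)$ for some $\delta$ with $j+\delta\le5h$. Induction on $3g-3+n$, using Proposition~\ref{prop:diag} and Lemma~\ref{lem:small}, gives $V_{g,n}\subset V_g$. Hence
\begin{equation}\label{eq:sandwich}
\dim W_g(r,d)=\rank\kappa_c^d(\Mgn)\le\rank\kappa^d(\Mgn)\le\dim V_g(r,d).
\end{equation}

\begin{lem}\label{lem:count}
There are at most $C^h$ generators of genus $h\ge2$, and at most $h^{Cj}$ of them have codimension $j$.
\end{lem}
\begin{proof}
The first bound follows from $|\PP(\delta)|\le2^{5h}$. For the second let $j\ge1$. It suffices to bound the rank of the $S_m$-invariant tautological classes of dimension $j$ on $\Mbar_{h,m}$.

By (FP) these are spanned by symmetrized decorated strata in which rational vertices carry no decoration, and a vertex of genus $h'>0$ carries one of degree less than $h'$. A vertex with $m'$ special points then contributes at least $m'-3$, respectively $2h'-2+m'$, to $j$. So there are at most $j$ vertices other than trivalent rational ones. Together they have at most $4j$ special points, and decorations of degree at most $j$.

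The trivalent rational vertices form at most $4j$ connected subgraphs. Each defines a tautological point of some moduli space, whose class up to scale depends only on its genus and its number of markings. Thus the symmetrized class is described, up to scale, by $O(j)$ integers of size $O(h)$.
\end{proof}

\section{The general strategy for computing the ranks}
We describe the duals of our spaces by symmetric polynomials, as in the functional models of Feigin and Stoyanovsky \cite{FS}. Let $\Lambda=\Q[c_1,c_2,\dots]=\Q[p_1,p_2,\dots]$, where $c_k$ and $p_k$ have degree $k$ and
\[
R=T^r\Big(1+\sum c_kT^{-k}\Big)=T^r\exp\Big(-\sum p_kT^{-k}/k\Big).
\]
An element $\Phi\in\Lambda$ may thus be evaluated on any monic Laurent series in $T^{-1}$. Define $\langle\Phi,G\rangle$ by letting $p_k$ act on $G\in\Acal$ as $k!\,\partial/\partial\varphi_k$, and then setting $v=1$ and $\varphi=0$. This is a perfect pairing between $\Lambda_d$ and $\Acal(r,d)$.

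For $G\in\Acal(w,\delta)$ put $G(y)=\sum_m\partial^mG\,y^m/m!$. Let $\theta_G$ be the form $\langle\,\cdot\,,G\rangle$, written in new variables $\eta_k$ in place of $c_k$. It vanishes on monomials of weighted degree other than $\delta$.

\begin{lem}\label{lem:eval}
For $G_i\in\Acal(w_i,\delta_i)$,
\begin{equation}\label{eq:eval}
\Big\langle\Phi,\prod_iG_i(y_i)\Big\rangle=\Big(\bigotimes_i\theta_{G_i}\Big)\,
\Phi\bigg(\prod_i(T-y_i)^{w_i}\Big(1+\sum_{k=1}^{\delta_i}\frac{\eta_{ik}}{(T-y_i)^k}\Big)\bigg).
\end{equation}
\end{lem}
\begin{proof}
We may let $k$ run to infinity. It then suffices to treat the generating series $G_i=v^{w_i}\exp(\sum_k\epsilon_{ik}\varphi_k/k!)$. By Taylor's formula, pairing with such a series is evaluation at $p_k=\epsilon_{ik}$. Since $G\mapsto G(y)$ is a ring homomorphism, $G_i(y_i)$ is a series of the same form, with $\epsilon_{ik}$ replaced by
\[
w_iy_i^k+\sum_j\binom kj\epsilon_{ij}y_i^{k-j}.
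\]
These are the coordinates $p_k$ of $(T-y_i)^{w_i}\exp(-\sum_j\epsilon_{ij}(T-y_i)^{-j}/j)$. On both sides the coordinates add under multiplication.
\end{proof}

Fix $g$ and $r$. A \emph{type} $\tau$ is a multi-set of generators with total genus $g_\tau\le g$ and with $\sum w_i=r$. We use the following notation.
\begin{itemize}
\item There are $a$ copies of $v$, with variables $x_i$, and $Q=\prod(T-x_i)$.
\item There are $b$ copies of $\varphi_1$, with variables $z_i$.
\item There are $k$ generators $G_i$ of genera $h_i\ge2$, with variables $y_i$. Their total codimension is $J$, and $s=\sum(h_i-1)$.
\end{itemize}
Then
\begin{equation}\label{eq:vars}
a=r+s-J,\qquad a+b+k=e+1-(g-g_\tau)-J.
\end{equation}

Let $S_\tau$ be the ring of polynomials in $x,y,z$ which are symmetric in the variables of equal generators. Let $S_\tau(i)$ be its rank in degree $i$. Formula \eqref{eq:eval} defines a map $D_\tau:\Lambda\to S_\tau$. It is dual to the map which sends formal products of derivatives of the members of $\tau$ to $\Acal$.

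As in the block triangular method of \cite{ES1}, we choose a total order on the types. The products of type $\tau$ in $\Acal(r,d)$, taken modulo those of earlier types, span a space of dimension
\[
\rk_\tau(d)=\dim D_\tau\Big(\Lambda_d\cap\bigcap_{\tau'<\tau}\ker D_{\tau'}\Big).
\]
So $\dim V_g(r,d)=\sum_\tau\rk_\tau(d)$. The types with $k=0$ will always come first. Their products span a subspace $U_g\subset W_g$, and $U_g(r,d)=0$ for $r<0$.

\begin{prop}\label{prop:U}
Let $r\ge0$ and $I_r=(c_{r+1},c_{r+2},\dots)$. The annihilator of $\bigoplus_dU_g(r,d)$ is $I_r^{g+1}$. Consequently $\dim U_g(r,d)=|\PP_g(d,r)|$.
\end{prop}
\begin{proof}
By \eqref{eq:eval}, $\Phi$ annihilates all products of $r$ derivatives of $v$ exactly when it vanishes on monic polynomials of degree $r$, that is, when $\Phi\in I_r$. Multiplication by $\varphi_m$ is adjoint to $m!\,\partial/\partial p_m$. So the annihilator consists of the $\Phi$ whose derivatives of order at most $g$ lie in $I_r$. This is $I_r^{g+1}$. The monomials in the $c_k$ outside this ideal are counted by \eqref{eq:hook}.
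\end{proof}

With Lemma~\ref{lem:W} this proves the lower bound in Theorem~\ref{thm:hook}. For $g\le1$ we have $V_g=U_g$, so the bound is an equality, in agreement with \cite{P,ES2}.

\section{The kappa ring in genus two}
On $\Mbar_2$ the integrals of $\kappa_3$, $\kappa_1\kappa_2$ and $\kappa_1^3$ are $\frac1{1152}$, $\frac1{240}$ and $\frac{43}{2880}$ (see \cite{F}). Using \eqref{eq:phi} and $\pi_*(\psi_1\Theta)=\Theta\sum_{a\ge0}\mathsf h_a\kappa_a$, we find
\[
5760F_{2,0}=v^{-1}(5\varphi_3-6\varphi_1\varphi_2),\qquad
5760F_\psi=15\varphi_3+11\varphi_1\varphi_2-2\varphi_1^3.
\]

\begin{lem}\label{lem:two}
For every $i\ge0$ we have $\partial^iv\cdot F_{2,0}\in W_2$. Moreover $V_{2,n}\subset W_2+\Q F_\psi$.
\end{lem}
\begin{proof}
The space $W_2$ is stable under $\partial$ and under multiplication by $\partial^iv$. So if $vG$ and $\partial G$ lie in $W_2$, the Leibniz rule puts every $\partial^iv\cdot G$ in $W_2$. This applies to $G=F_{2,0}$, since $vF_{2,0}\in U_2$. The case $i=1$ shows that $\varphi_1^2\varphi_2\in W_2$.

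As $\partial F_\psi$ has no term $\varphi_1^4$, it now lies in $W_2$. Also $vF_\psi\in\Acal(1,3)\subset U_2$ by Proposition~\ref{prop:U}. So the remark applies to $G=F_\psi$ as well. The last claim follows by induction from Proposition~\ref{prop:diag} and Lemma~\ref{lem:small}.
\end{proof}

Thus the two ranks agree unless $(r,d)=(0,3)$. In that case $W_2(0,3)$ is spanned by $\varphi_3$ and $\varphi_1\varphi_2$, and $F_\psi$ raises the rank from $2$ to $3$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:two}, $W_2(r,d)$ is spanned by $U_2(r,d)$ and the products of $r+1$ derivatives of $v$ with one $\partial^mF_{2,0}$, $m\ge0$. Hence
\[
\dim W_2(r,d)=|\PP_2(d,r)|+\dim D(I_r^3\cap\Lambda_d),
\]
where
\[
D\Phi=\theta\,\Phi\Big(Q(T)\sum_{j=0}^3\eta_j(T-y)^{-j-1}\Big).
\]
Here $\eta_0=1$, $\deg Q=r+1$, and $\theta=-2880\,\theta_{F_{2,0}}$ has the values
\[
\theta(\eta_3)=8,\qquad\theta(\eta_1\eta_2)=3,\qquad\theta(\eta_1^3)=0.
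\]

Write $Q=\sum Q_j(T-y)^j=(T-y)P(T)+Q_0$, with $P=T^r+\sum P_iT^{r-i}$. The target of $D$ is $S=S'[Q_0]$, where $S'=\Q[y,P_1,\dots,P_r]$. We have $Q_1=P(y)$ and $Q_2=P'(y)$. Let $\bar\Phi$ be the value of $\Phi$ at $Q/(T-y)$. Since $\bar c_i=P_i$ for $i\le r$ and $\bar c_{r+1}=Q_0$, the elements $y^i\bar\Phi$ span $S$.

Define a linear map $c:\Q[T_1,\dots,T_l]\to I_r^l$ by $c(\prod T_i^{m_i})=\prod c_{r+1+m_i}$. Since $c_{r+1+m}$ is the coefficient of $T^{-1}$ in $T^mR$, the substitution defining $D$ sends $c(\rho)$ to
\begin{equation}\label{eq:res}
\sum_{j_1,\dots,j_l}\eta_{j_1}\cdots\eta_{j_l}\,[u_1^{j_1}\cdots u_l^{j_l}]\
\rho(y+u_1,\dots,y+u_l)\prod_iQ(y+u_i).
\end{equation}
For any $\Phi\in\Lambda$ this gives
\begin{align*}
D\big(\Phi\,c((T_1-T_2)^2(T_1-T_3)T_3^i)\big)&=-y^i\bar\Phi\,Q_0^3,\\
D\big(\Phi\,c((T_1-T_2)^2T_3^i)\big)&\equiv16\,y^i\bar\Phi\,Q_0^2Q_1\pmod{Q_0^3},
\end{align*}
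with $l=3$ in both lines. So $D(I_r^3)$ contains the ideal
\[
\mathfrak a=(Q_0^3,Q_0^2Q_1)=Q_0^3S\oplus Q_0^2Q_1S'.
\]

The space $I_r^3$ is spanned by the products $\Phi\,c(\rho)$ with $\Phi\in\Q[c_1,\dots,c_r]$ and $\rho$ symmetric in $l\ge3$ variables. A term of \eqref{eq:res} survives $\theta$ only if at most two indices are non-zero and at most one exceeds $1$. Each index $0$ contributes a factor $Q_0$, and each index $1$ a factor $Q_0$ or $Q_1$. So for $l\ge4$ the image lies in $\mathfrak a$.

For $l=3$, only the permutations of $(3,0,0)$, $(2,1,0)$ and $(2,0,0)$ contribute modulo $\mathfrak a$. In the last case a factor $\eta_1$ comes from $\Phi$. Let $X$ be the derivation of $S'$ which kills $y$ and sends $P_i$ to the coefficient of $\eta_1$ in $c_i$. Put $f=\rho(y,y,y)\bar\Phi$. By symmetry, each first partial derivative of $\rho$ at $(y,y,y)$ is $\frac13\frac{d}{dy}\rho(y,y,y)$. Collecting terms, we find that $D(\Phi\,c(\rho))$ is congruent modulo $\mathfrak a$ to
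\[
\mathcal L(f)=Q_0\big(18Q_1Q_2f+6Q_1^2\partial_yf\big)
+Q_0^2\big(24Q_3f+14Q_2\partial_yf+9Q_2Xf\big).
\]
Here $\partial_y$ is taken with the $P_i$ fixed. Such $f$ span $S'$, so $D(I_r^3)=\mathfrak a+\mathcal L(S')$.

Now $\mathfrak a\subset(Q_0^2)$, and
\[
\mathcal L(f)\equiv6Q_0\,P(y)^{-1}\,\partial_y\big(P(y)^3f\big)\pmod{Q_0^2}.
\]
So for $r\ge1$ the map $\mathcal L:S'\to S/\mathfrak a$ is injective. Since $\deg Q_j=r+1-j$ and $D$ lowers degrees by $3$,
\[
\sum_d\dim D(I_r^3\cap\Lambda_d)\,q^d=\frac{q^{3r+6}}{(1-q)(q)_{r+1}}
+\frac{q^{3r+5}+q^{3r+3}}{(1-q)(q)_r}.
\]
For $r=0$ the kernel consists of the constants, and the right-hand side must be decreased by $q^3$. For the kappa ring this loss is restored by $F_\psi$. Adding \eqref{eq:hook} completes the proof.
\end{proof}

\section{The uniform behaviour of the ranks}
Until the last subsection we assume $g\ge2$.

\subsection{Large codimension}
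By \eqref{eq:sandwich}, the next proposition completes the proof of Theorem~\ref{thm:hook}.

\begin{prop}\label{prop:large}
If $r>Cg^2$, then $\dim V_g(r,d)\le(1+Cg^2/r)|\PP_g(d,r)|$ for all $d$.
\end{prop}
\begin{proof}
Assume $r\ge40g^2$, and order the types by $k$ and then by $b$. Fix a type $\tau$ with $k\ge1$ and put $H=\sum h_i=s+k$. Then $k\le s$ and $r-5H\le a\le r+s$. Let $\Phi\in\Lambda_d$ be killed by $D_{\tau'}$ for all $\tau'<\tau$. We find two conditions on $D_\tau\Phi$.

First, since $v\varphi_1=\partial v$, setting $x_i=z_j$ gives products of an earlier type. Hence $D_\tau\Phi=f\prod_jQ(z_j)$ for a polynomial $f$.

Second, fix $i\le k$ and define $\Phi'$ by
\[
\langle\Phi',G\rangle=\Big\langle\Phi,\ G\prod_j\varphi_1(z_j)\prod_{j\ne i}G_j(y_j)\Big\rangle.
\]
It annihilates every $U_{h_i}(a+w_i,d')$, because the resulting types have smaller $k$. By Proposition~\ref{prop:U}, its coefficients lie in $I_{a+w_i}^{h_i+1}$. To obtain $D_\tau\Phi$ we evaluate $\Phi'$ on $Q$ times a rational function whose only finite pole is at $y_i$, of order at most $6h_i$. The generators of $I_{a+w_i}$ are linear in the polar part of this product. Therefore $D_\tau\Phi\in\pp_i^{h_i+1}$, where $\pp_i$ is generated by the first $6h_i$ Taylor coefficients of $Q$ at $y_i$.

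To combine these conditions, divide with remainder:
\[
Q=Q^*\prod_i(T-y_i)^{6h_i}+\sum_{j<6H}\rho_jT^j.
\]
Over $\Q[y]$, the $\rho_j$ and the coefficients of $Q^*$ may replace the coefficients of $Q$ as coordinates. Over $\Q(y)$, the generators of all the $\pp_i$ are independent linear forms in the $\rho_j$, by Hermite interpolation. Also $Q(z_j)\notin(\rho)$. It follows that $f\in(\rho)^{H+k}$.

This ideal has at most $2^{8H}$ monomial generators, each of degree at least $(H+k)(a-6H)$. Thus $\rk_\tau(d)$ is at most the coefficient of $q^d$ in
\begin{equation}\label{eq:bound}
\frac{2^{8H}q^L}{(q)_{r+s}(q)_b(1-q)^k},
\end{equation}
where
\[
L=b(a+1)+(H+k)(a-6H)\ge g_\tau(r+1)+kr-17g^2\ge g_\tau(r+1)+\frac{kr}2.
\]

Write $\preceq$ for coefficientwise inequality. If the series $\phi$ has non-negative, non-decreasing coefficients, then $q\phi\preceq\phi$. Hence
\[
\frac{\phi}{1-q}\preceq\frac{m\,\phi}{1-q^m},\qquad
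\frac{l\,q^{lm}\phi}{1-q^{m'}}\preceq\frac{l\,q^{lm}\phi}{1-q^{lm}}\preceq\frac{\phi}{1-q^m}\quad(m'\ge lm).
\]
In \eqref{eq:bound} the factor $1/(q)_r$ guarantees the hypothesis on $\phi$. Apply the first inequality with $m=b+1,\dots,b+k$. Apply the second with $(m,m')=(b+k+i,r+i)$ for $1\le i\le s$, taking $l=\lfloor kr/(2sg)\rfloor\ge kr/(4sg)$. The powers $q^{lm}$ use at most $kr/2$ of the exponent $L$. So \eqref{eq:bound} is dominated by
\[
2^{16s}g^k\Big(\frac{4sg}{kr}\Big)^s\ \frac{q^{g_\tau(r+1)}}{(q)_r(q)_{g_\tau}}.
\]
Since $(s/k)^k\le2^s$ and $s/k\le g$, the numerical factor is at most $(Cg^2/r)^s$.

By Lemma~\ref{lem:count}, there are at most $C^s$ choices of $G_1,\dots,G_k$ with a given $s$. For each choice, different values of $b$ give different terms of \eqref{eq:hook}. Hence the types with $k\ge1$ contribute at most $|\PP_g(d,r)|\sum_{s\ge1}(Cg^2/r)^s$.
\end{proof}

\subsection{The principal types}
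Call $\tau$ \emph{principal} if $g_\tau=g$ and $J=0$. By \eqref{eq:vars} these are the types with $e+1$ variables. Their products lie in $W_g$. We now use a different order. First come the types with $k=0$. Next come the other principal types, by increasing $s$ and then by increasing $k$. All remaining types come last.

\begin{prop}\label{prop:principal}
There is an integer $L=O(g^4(e+1))$ such that every principal type with $k\ge1$ satisfies
\[
\rk_\tau(d)\ge2S_\tau(d-L)-S_\tau(d+3g).
\]
\end{prop}
\begin{proof}
Put $M=3g$ and $Y=\prod(T-y_i)^{h_i-1}$. Write $S_\tau=S'\otimes\Q[z]^{S_b}$, where $S'$ is freely generated by elementary symmetric functions in groups of the variables $x,y$. Let $\pp$ be the kernel of the homomorphism $\Phi\mapsto\bar\Phi=\Phi(Q/Y)$ from $\Lambda$ to $S'$.

\emph{Step 1: separating $\tau$ from earlier types.}
Split variables $u_1,\dots,u_s$ into $k$ blocks of sizes $h_i-1$, with means $\bar u_i$. For $f\in S'$, symmetrize in $u$ the polynomial
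\[
f(x,\bar u)\prod_\alpha Q(u_\alpha)\prod(u_\alpha-u_\beta)^2,
\]
where the last product runs over the pairs lying in different blocks. The result is symmetric in $x$ and in $u$, and vanishes when some $x_i$ equals some $u_\alpha$. By Stembridge's theorem \cite{S}, any such polynomial is a polynomial in the sums $\sum x_i^j-\sum u_\alpha^j$. So it equals $\Phi_f(Q/\prod(T-u_\alpha))$ for some $\Phi_f\in\Lambda$. We choose $f\mapsto\Phi_f$ linear and graded.

If the $u_\alpha$ take at most $k$ values, a term of the symmetrization survives only when the blocks are exactly the sets of equal variables. After rescaling, we therefore have $\bar\Phi_f=\bar\Xi f$ with $\bar\Xi\ne0$, where $\Xi=\Phi_1$. For the same reason $\Xi$ vanishes on the function $Q/Y$ of each earlier type with the same $s$. It also vanishes for types with smaller $s$, as we see by adding common roots to the numerator and the denominator. For all these types the forms in \eqref{eq:eval} kill $(\eta)^M$. So every multiple of $\Xi^M$ is killed by all earlier $D_{\tau'}$.

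\emph{Step 2: generators for $\pp$.}
Let $\lambda:S'\to\Lambda[\Xi^{-1}]$ be the ring homomorphism which sends each free generator $\sigma$ to $\Phi_\sigma/\Xi$. The polynomials $\tilde Y=\Xi^s\lambda(Y)$ and $\tilde Q=\Xi^s\lambda(Q)$ have coefficients in $\Lambda$. For $m>-a$ put
\[
\Psi_m=[T^{-m}](\tilde YR-\tilde Q)\in\pp,\qquad\deg\Psi_m=s\deg\Xi+a+m.
\]
In $\Lambda[\Xi^{-1}]$, modulo the $\Psi_m$, we have $R=\lambda(Q)/\lambda(Y)$, and thus $\Phi\equiv\lambda(\bar\Phi)$ for all $\Phi\in\Lambda$. So the $\Psi_m$ generate $\pp\Lambda[\Xi^{-1}]$.

\emph{Step 3: a differential operator.}
Let $D'$ be the map attached to $\tau$ with its copies of $\varphi_1$ removed. It is non-zero, because $\Acal$ is a domain. By \eqref{eq:eval} it is a homomorphism $\Lambda\to K[\eta]/(\eta)^M$, with $K=\Q(x,y)$, followed by a $K$-linear form $\theta$. Let $\Bcal$ be the $K$-span of the image of $\Lambda$. In the algebra $\Bcal$ the element $\Xi$ is a unit, and $\pp^M\Bcal=0$. Let $\nu<M$ be maximal with $\theta(\pp^\nu\Bcal)\ne0$.

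Over $\Bcal$ the series $R\prod(T-y_i)^{4h_i}$ is a polynomial. So the $\Psi_m$ with $m\ge1$ satisfy a linear recursion over $K$ of order at most $4g$, and those with $m\le4g$ generate $\pp\Bcal$. Choose a product $\Pi$ of $\nu$ of these with $\theta(\Pi\Bcal)\ne0$. Since $\theta(\Pi\pp\Bcal)=0$, we may define
\[
E(f)=D'(\Pi\,\Xi^{M+bs}\Phi_f)=\theta\big(\Pi\,\Xi^{M+bs+1}\lambda(f)\big),\qquad f\in S'.
\]
The map $E$ is non-zero, because $\lambda(S')$ spans $\Bcal/\pp\Bcal$ over $K$. In $\Bcal$ we have $\lambda(\sigma)-\sigma\in(\eta)$. By Taylor's formula, $E$ is a differential operator of order less than $M$ with coefficients in $K$.

\emph{Step 4: the variables $z$.}
Multiplication by $\varphi_1(z)$ is adjoint to the derivation $\xi(z)$ of $\Lambda$ with $\xi(z)R=-R/(T-z)$. So $D_\tau=D'\xi(z_1)\cdots\xi(z_b)$. Put $m_0=s\deg\Xi+4g+1$. For $m\ge m_0$, the leading term of $\xi(z)\Psi_m$ in $z$ is $-\Xi^sz^{a+m-1}$. By homogeneity, applying $\xi(z)$ to a factor of $\Pi$ gives degree less than $a+m_0-1$ in $z$.

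For $m_1,\dots,m_b\ge m_0$, expand
\[
D_\tau(\Psi_{m_1}\cdots\Psi_{m_b}\Pi\,\Xi^M\Phi_f)
\]
by the Leibniz rule. As $D'$ kills $\pp^{\nu+1}$, the $b$ derivations must act on $b$ different members of the $b+\nu$ factors $\Psi$. So the result is
\[
(-1)^bE(f)\sum_{\omega\in S_b}\prod_jz_{\omega(j)}^{a+m_j-1}
\]
plus terms of lower total degree in $z$. By this triangularity and Step 1, $\rk_\tau(d)$ is at least the rank of $E\otimes1$ on the part of $S_\tau$ of degree $d-L_0$, where
\[
L_0=b\deg\Psi_{m_0}+\deg\Pi+(M+1)\deg\Xi.
\]
Since $\deg\Xi\le s(a+s)$ and $a\le e+1$, we have $L_0=O(g^4(e+1))$.

\emph{Step 5: the rank of $E\otimes1$.}
Write $S_\tau=\Q[\sigma_0,\dots,\sigma_e]$, with $\deg\sigma_0=1$ and $\deg\sigma_j\le e+1$. Its elements of degree $i$ are the $\sigma_0^if(\zeta)$, where $\zeta_j=\sigma_j/\sigma_0^{\deg\sigma_j}$ for $j\ge1$ and $f$ has weighted degree at most $i$. On these, $E\otimes1$ acts through a differential operator $E_i$ in $\zeta$, whose coefficients are algebraic functions of $\sigma_0$ and $\zeta$. As a function of $i$, the operator $E_i$ is a non-zero polynomial of degree less than $M$. So $E_i\ne0$ for one of any $M$ consecutive values of $i$.

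For such an $i$, fix a general value of $\sigma_0$ and a general point $\zeta^\circ$. Let $\beta$ be the lexicographically smallest exponent in the principal symbol of $E_i$ at that point. Let $f\ne0$ be divisible by $(\zeta-\zeta^\circ)^\beta$, and let $\alpha$ be the largest exponent in its Taylor term of lowest order. Then $(\zeta-\zeta^\circ)^{\alpha-\beta}$ arises in exactly one way in $E_if$, so $E_if\neq0$. Hence the rank in degree $i$ is at least $S_\tau(i-M(e+1))$. Taking $L\ge L_0+M(e+1)$, we obtain some $d'$ with $d\le d'<d+M$ and $\rk_\tau(d')\ge S_\tau(d-L)$.

Finally, let $\delta<M$ be the amount by which $D_\tau$ lowers degrees. The number $S_\tau(d-\delta)-\rk_\tau(d)$ counts the relations among the formal products of type $\tau$ modulo earlier types. Applying $\partial$ embeds these relations in those of the next degree. So this number is at most its value at $d'$, which is at most $S_\tau(d+M)-S_\tau(d-L)$. The proposition follows.
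\end{proof}

\subsection{The asymptotic formula}
Put $m=e+1$ and $\mathsf p(i)=|\PP(i,m)|$.

\begin{lem}\label{lem:smooth}
For $i\ge1$ we have $\mathsf p(i)-\mathsf p(i-1)\le2m\,\mathsf p(i)/i$.
\end{lem}
\begin{proof}
We may assume $m\ge2$. The difference $f(i)$ counts the partitions with parts in $[2,m]$. So $f(i)\le f(i+2)$, and
\[
i\,f(i)=\sum_{j=2}^mj\sum_{l\ge1}f(i-lj).
\]
Each $f(i-lj)$ is at most any of the $\lceil j/2\rceil$ numbers $f(i-lj+2u)$ with $0\le2u<j$. For fixed $j$ these arguments are distinct and less than $i$. Thus each $j$ contributes at most $2\mathsf p(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=g^{C_1}m^2/n$ with $C_1$ a large constant. Suppose first that $\varepsilon\le\varepsilon_0$, a small absolute constant. Then $d\ge n/2$. Using Lemma~\ref{lem:smooth} and iterating $|\PP(d,m-1)|=\mathsf p(d)-\mathsf p(d-m)$, we get
\begin{equation}\label{eq:shift}
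\begin{aligned}
\mathsf p(d+i)&=\mathsf p(d)(1+O(\varepsilon))\quad\text{for }|i|=O(g^4m),\\
|\PP(d,m-u)|&\le(Cm^2/n)^u\,\mathsf p(d).
\end{aligned}
\end{equation}

If $\tau$ has $m-u$ variables, the Hilbert series of $S_\tau$ is $1/(q)_{m-u}$ times a $q$-multinomial coefficient. The latter has non-negative coefficients and degree at most $gm$. Its value at $1$ is the number $\mu_\tau$ of orderings of the multi-set $\tau$. The same observation applies to the terms of \eqref{eq:hook}, and gives
\begin{equation}\label{eq:U}
\dim U_g(r,d)=\binom mg\mathsf p(d)(1+O(\varepsilon)).
\end{equation}

By Proposition~\ref{prop:principal} and \eqref{eq:shift}, a principal type with $k\ge1$ has $\rk_\tau(d)=\mu_\tau\mathsf p(d)(1+O(\varepsilon))$. The sum of these $\mu_\tau$ counts the sequences of $m$ non-negative integers with sum $g$ and some entry at least $2$. It equals
\[
\mathsf B=\binom{g+e}{g}-\binom mg.
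\]

Now fix $u\ge1$, and consider the orderings of the types with $k\ge1$ and $m-u$ variables. Appending $(g-g_\tau,0,\dots,0)$ to the sequence of genera gives a sequence counted by $\mathsf B$. By \eqref{eq:vars} it determines $J$, and $J\le u$. By Lemma~\ref{lem:count}, there remain at most $g^{Cu}$ ways to distribute $J$ and choose the generators. So the non-principal types with $k\ge1$ contribute at most
\[
\mathsf B\,\mathsf p(d)\sum_{u\ge1}(g^Cm^2/n)^u=O(\varepsilon)\,\mathsf B\,\mathsf p(d).
\]
By \eqref{eq:sandwich}, both ranks are therefore equal to
\[
\dim U_g(r,d)+\mathsf B\,\mathsf p(d)(1+O(\varepsilon)).
\]
By \eqref{eq:U}, so is $N(d;g,n)$. Moreover
\begin{equation}\label{eq:ratio}
\mathsf B\Big/\binom{g+e}{g}=1-\prod_{i=0}^{g-1}\frac{m-i}{m+i}\le\frac{g^2}{m}.
\end{equation}
Hence the relative error is $O(\varepsilon g^2/m)=O(g^{C_1+2}m/n)$. In this range $m/n\le1/m$, so the estimate follows.

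Suppose instead that $\varepsilon>\varepsilon_0$. If $n\ge g^C$ with $C$ large, then $r\ge m/2$ and the upper bound of Theorem~\ref{thm:hook} applies. That theorem and \eqref{eq:ratio} give the relative error $O(g^2/m)$. In this range $1/m=O(g^{C_1}m/n)$, which completes the proof.
\end{proof}

\subsection{The total rank}
\begin{proof}[Proof of Theorem~\ref{thm:total}]
Put $\chi=2g-2+n$. The sum $\sum_{r\ge0}|\PP_r(\chi-r,g)|$ counts the pairs consisting of a number $r$ and a partition of $\chi-r$ with at most $g$ parts greater than $r$. Insert $r$ as a new part. This identifies such pairs with partitions $\mu$ of $\chi$, padded with zeros, together with one of the distinct values among $\mu_1,\dots,\mu_{g+1}$. Exactly $|\PP(\chi-i)|$ partitions of $\chi$ have $\mu_i>\mu_{i+1}$. So the sum equals $\sum_{i=0}^g|\PP(\chi-i)|$, and Theorem~\ref{thm:hook} gives the lower bound.

For $g\le n^{1/5}$ this sum is asymptotic to $(g+1)|\PP(n)|$ by the Hardy--Ramanujan formula. Put $r_0=\lceil\sqrt n/\log^2n\rceil$. For $r\ge r_0$, Theorem~\ref{thm:hook} shows that the rank is $(1+o(1))|\PP_g(d,r)|$, uniformly in $r$. For $r<r_0$, multiplication by $v^{r_0-r}$ embeds $V_g(r,d)$ in $V_g(r_0,d)$. By Propositions~\ref{prop:U} and~\ref{prop:large}, the latter has dimension at most
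\[
2|\PP_g(d,r_0)|\le2(d+1)^{g+r_0}=\exp(o(\sqrt n)).
\]
There are at most $g+r_0$ such degrees, so their total rank is $o(|\PP(n)|)$.
\end{proof}

\end{document}
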